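\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{Novikov's uniqueness theorem for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Novikov showed in 1938 that a homogeneous star-shaped body is determined by its exterior Newtonian potential. For the Helmholtz equation with wave number $k$ the corresponding assertion fails even for balls. We prove that, in every dimension, one far-field pattern determines the star-shaped sources in a given ball if and only if the first Dirichlet eigenvalue of that ball is at least $k^{2}$. The method also applies to thin sources, convex sources and radially stratified media.
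\end{abstract}

\section{Introduction\protect\footnotetext{\noindent 2020 Mathematics Subject Classification: 35R30, 31B20, 35J05.\newline
Keywords: Helmholtz equation, inverse source problem, star-shaped body, Kato's inequality, Darboux transformation}}

Let $N\geq 2$. We write $m$ for Lebesgue measure on $\R^{N}$, $\sigma$ for surface measure on the unit sphere $\mathbb{S}$, and $B_{r}$ for the open ball $\{|x|<r\}$. By a \textit{star-shaped body} we mean a set
\[
D=\{r\theta :\theta \in \mathbb{S},\ 0\leq r<\rho (\theta )\},
\]
where the \textit{radial function} $\rho :\mathbb{S}\rightarrow (0,\infty )$ is continuous. A classical theorem of Novikov \cite{Nov} says that two such bodies of unit density coincide if their Newtonian (or logarithmic) potentials agree near infinity. Accounts of this result and its extensions are given in \cite{Isa} and \cite{Zal}.

The corresponding problem for waves is to identify a homogeneous source from the field that it radiates at a single frequency. Let $k>0$, let $D$ be a bounded open set, and let $u_{D}$ be the outgoing solution of $-(\Delta +k^{2})u_{D}=\chi _{D}$. Apart from a nonzero constant factor, the \textit{far-field pattern} of $u_{D}$ is
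\[
F_{D}(\theta )=\int_{D}e^{-ik\theta \cdot y}\,dm(y)\qquad (\theta \in \mathbb{S}).
\]
Thus we are asking whether $D$ is determined by the Fourier transform of $\chi _{D}$ on one sphere.

Without some restriction on size the answer is negative. Let $J_{\nu }$ be the Bessel function of order $\nu $, let $j_{\nu ,1}$ be its first positive zero, and put $\alpha =(N-2)/2$. The mean value formula for the Helmholtz equation (see \cite[Proposition 2.2]{GS}) shows that $F_{B_{r}}$ has the constant value
\begin{equation}
c_{k}(r)=(2\pi r/k)^{N/2}J_{N/2}(kr),  \label{ck}
\end{equation}
and $c_{k}$ ceases to increase at
\[
R_{k}=j_{\alpha ,1}/k.
\]
This is the radius of the ball whose first Dirichlet eigenvalue is $k^{2}$. It equals $2.404\ldots /k$ when $N=2$, and $\pi /k$ (half a wavelength) when $N=3$.

Positive results at a fixed frequency have largely relied on special features of the boundary. Convex polygonal and polyhedral sources can be identified from their corners: see Ikehata \cite{Ike}, Bl\aa sten \cite{Bla}, and Hu and Li \cite{HL}. Bl\aa sten and Liu \cite{BL} showed that sufficiently small sources with the same pattern must overlap. Kuznetsov \cite{Kuz} characterized balls among domains of the same volume, subject to a bound on their size. So far as we know, it has remained open whether Novikov's theorem holds for the Helmholtz equation up to the radius $R_{k}$. Our main result shows that it does.

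\begin{theorem}
\label{main}Let $k>0$.\newline
(a) If $D_{1},D_{2}\subset B_{R_{k}}$ are star-shaped bodies and $F_{D_{1}}=F_{D_{2}}$, then $D_{1}=D_{2}$.\newline
(b) If $R>R_{k}$, then $B_{R}$ contains two distinct star-shaped bodies with the same far-field pattern.
\end{theorem}

The same radius appears in the theorem of Colton and Sleeman \cite{CS} on sound-soft obstacles. In that setting non-uniqueness produces a Dirichlet eigenfunction on a subdomain of the ball. For sources the difference of the two fields solves an inhomogeneous equation whose right-hand side may change sign, so that argument is not available. Wu and Yang \cite{WY1,WY2} have recently shown that, in the absence of a size restriction, one plane wave need not determine an obstacle or a homogeneous penetrable medium.

Theorem \ref{main}(a) is a consequence of the following result, in which the critical hypothesis is placed on the bodies themselves. We write $\lambda _{1}(\Omega )$ for the first Dirichlet eigenvalue of $-\Delta $ on a bounded domain $\Omega $, and define
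\[
R_{k}^{\ast }=j_{\alpha +2,1}/k.
\]
Thus $kR_{k}^{\ast }=5.13\ldots $ when $N=2$, and $kR_{k}^{\ast }=5.76\ldots $ when $N=3$.

\begin{theorem}
\label{spec}Let $D_{1},D_{2}$ be star-shaped bodies with closures in $B_{R_{k}^{\ast }}$, and suppose that $\lambda _{1}(D_{1}\cup D_{2})\geq k^{2}$. If $F_{D_{1}}=F_{D_{2}}$, then $D_{1}=D_{2}$.
\end{theorem}

The examples for Theorem \ref{main}(b) show that $k^{2}$ cannot be replaced here by any smaller number. The bound on the radius can be dropped at the cost of a dimensional constant. We denote by $\tau _{\Omega }$ the torsion function of $\Omega $, that is, the solution in $W_{0}^{1,2}(\Omega )$ of $-\Delta \tau _{\Omega }=1$.

\begin{theorem}
\label{thin}Let $D_{1},D_{2}$ be star-shaped bodies and $\Omega =D_{1}\cup D_{2}$. If $F_{D_{1}}=F_{D_{2}}$ and
\begin{equation}
k^{2}\sup \tau _{\Omega }<\frac{N}{N+4},  \label{tors}
\end{equation}
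then $D_{1}=D_{2}$.
\end{theorem}

Condition (\ref{tors}) allows bodies of any length. It holds if $\Omega $ lies in a slab of width $d$, where $k^{2}d^{2}<8N/(N+4)$, because then $\tau _{\Omega }\leq d^{2}/8$. It also holds if
\[
\lambda _{1}(\Omega )>(1+4/N)(4+3N\log 2)k^{2},
\]
by the inequality $\lambda _{1}(\Omega )\sup \tau _{\Omega }\leq 4+3N\log 2$ of van den Berg and Carroll \cite{BC}.

For convex sources no prior information about position is needed.

\begin{corollary}
\label{convex}Let $D_{1},D_{2}$ be nonempty convex open sets of diameter at most $R_{k}$. If $F_{D_{1}}=F_{D_{2}}$, then $D_{1}=D_{2}$.
\end{corollary}

Theorem \ref{main} also shows that a measure has at most one quadrature domain for the Helmholtz equation, in the sense of Kow, Larson, Salo and Shahgholian \cite{KLSS}, among the star-shaped bodies in $B_{R_{k}}$. This is because a quadrature identity for $D$ determines $F_{D}$.

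The threshold persists in an inhomogeneous medium. Let $L=\Delta +q$, where $q$ is a real, smooth, radial function on $\R^{N}$. We call two star-shaped bodies $D_{1},D_{2}$ \textit{$L$-equivalent} if there is a real function $w\in C^{1}(\R^{N})$ such that
\begin{equation}
Lw=\chi _{D_{1}}-\chi _{D_{2}}\ \text{ in }\mathcal{D}^{\prime }(\R^{N}),\qquad w=0\ \text{ outside }D_{1}\cup D_{2}.  \label{equiv}
\end{equation}
In other words, the two sources can generate fields that agree outside their union. Let $h_{0}$ be the smooth radial solution of $Lh_{0}=0$ with $h_{0}(0)=1$.

\begin{theorem}
\label{strat}Suppose that $q\geq 0$, and let $R>0$. The following are equivalent:\newline
(a) any two $L$-equivalent star-shaped bodies in $B_{R}$ are equal;\newline
(b) $h_{0}>0$ on $B_{R}$.
\end{theorem}

The classical proof of Novikov's theorem (see \cite{Isa}) uses the operator $x\cdot \nabla $ to turn the two bodies into surface charges, and then compares the charge on the boundary of their union with the charge inside. It works because $x\cdot \nabla $ preserves harmonicity. When $k>0$ an error term appears, and estimating it leads only to results like Theorem \ref{thin}. We remove this term by adding to $x\cdot \nabla $ a suitable radial function. The resulting operator is a Darboux transformation \cite{Dar} in the radial variable, built from the solutions of angular degree $2$. Degree $2$ is chosen because the transformed source then has the signs that the comparison requires. The comparison itself is made with Kato's inequality, applied on the zero set of a potential as in the work of Gardiner and Sj\"{o}din \cite{GS}.

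Section \ref{prelim} contains background material, and Section \ref{darboux} establishes the inequality on which all the uniqueness results depend. Theorems \ref{main}--\ref{thin} and Corollary \ref{convex} are deduced in Section \ref{fixed}, and Theorem \ref{strat} in Section \ref{media}.

\section{Potentials and radial solutions\label{prelim}}

We write $r=|x|$ and identify a radial function with the corresponding function of $r$. A smooth radial function $a$ is a smooth function of $r^{2}$, so $a^{\prime }/r$ is also smooth. The facts that we need about Bessel functions are as follows (see Chapters III and XV of \cite{Wat}).

\begin{lemma}
\label{Bessel}Let $\nu \geq 0$.\newline
(i) $(t^{\nu +1}J_{\nu +1}(t))^{\prime }=t^{\nu +1}J_{\nu }(t)$ and $(t^{-\nu }J_{\nu }(t))^{\prime }=-t^{-\nu }J_{\nu +1}(t)$.\newline
(ii) The function $y(t)=t^{-\nu }J_{\nu }(t)$ is even and entire, is positive on $[0,j_{\nu ,1})$, and satisfies $y^{\prime \prime }+(2\nu +1)y^{\prime }/t+y=0$.\newline
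(iii) The zero $j_{\nu ,1}$ is simple, and $j_{\nu ,1}<j_{\nu +1,1}$.
\end{lemma}

\begin{lemma}
\label{Rellich}If $D_{1},D_{2}$ are star-shaped bodies and $F_{D_{1}}=F_{D_{2}}$, then $D_{1}$ and $D_{2}$ are $(\Delta +k^{2})$-equivalent.
\end{lemma}

\begin{proof}
Let $\Omega =D_{1}\cup D_{2}$. The function $u=u_{D_{2}}-u_{D_{1}}$ belongs to $C^{1}(\R^{N})$ and satisfies $(\Delta +k^{2})u=\chi _{D_{1}}-\chi _{D_{2}}$. It is outgoing and has zero far-field pattern, so it vanishes outside a large ball by Rellich's lemma (see \cite[Chapter 2]{CK}). Since $\Omega $ is a star-shaped body, the set $\R^{N}\setminus \overline{\Omega }$ is connected and has closure $\R^{N}\setminus \Omega $. As $u$ is real analytic on the former set, it vanishes on the latter. We take $w=\operatorname{Re}u$.
\end{proof}

The next lemma is a form of Kato's inequality (compare Brezis and Ponce \cite{BP}). The term on the zero set is essential for us, so we include the proof. We use the convention $\sgn 0=0$.

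\begin{lemma}
\label{Kato}Let $v$ be a real continuous function of compact support on $\R^{N}$ such that $\Delta v$ is a finite signed measure $\nu $. Then $\Delta |v|$ is a signed measure, and
\[
\Delta |v|\geq (\sgn v)\,\nu +\chi _{\{v=0\}}|\nu |.
\]
\end{lemma}

\begin{proof}
Let $\Theta $ be a smooth convex function on $\R$, and let $v_{\varepsilon },\nu _{\varepsilon }$ be standard mollifications of $v,\nu $. Then $\Delta \Theta (v_{\varepsilon })\geq \Theta ^{\prime }(v_{\varepsilon })\nu _{\varepsilon }$. Since $v_{\varepsilon }\rightarrow v$ uniformly, and $\nu _{\varepsilon }\rightarrow \nu $ weak* with bounded total variation, it follows that $\Delta \Theta (v)\geq \Theta ^{\prime }(v)\nu $ in the sense of distributions.

We apply this to $\Theta _{j}(t)=\{(t\pm j^{-1})^{2}+j^{-4}\}^{1/2}$. These functions converge uniformly to $|t|$. Their derivatives are bounded by $1$, and converge to $\sgn t$ when $t\neq 0$ and to $\pm 1$ when $t=0$. Hence, for both choices of sign,
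\[
\Delta |v|-(\sgn v)\,\nu \geq \pm \chi _{\{v=0\}}\nu .
\]
The left-hand side is therefore a positive measure, and the result follows from the Hahn decomposition of $\nu $.
\end{proof}

For each integer $n\geq 2$ the initial value problem
\begin{equation}
y^{\prime \prime }+\frac{n-1}{r}y^{\prime }+qy=0,\qquad y(0)=1,\quad y^{\prime }(0)=0  \label{ode}
\end{equation}
has a unique solution. It is a smooth function of $r^{2}$, because $y(|x|)$ solves $\Delta y+qy=0$ on $\R^{n}$. The choice $n=N$ gives $h_{0}$. We denote by $\psi _{0}$ the solution for $n=N+4$.

\begin{lemma}
\label{Sturm}Suppose that $q\geq 0$ and that $h_{0}>0$ on $[0,R)$. Then $\psi _{0}$ is positive and nonincreasing on $[0,R^{\prime })$ for some $R^{\prime }>R$.
\end{lemma}

\begin{proof}
The function $\phi =r^{2}\psi _{0}$ satisfies $\phi ^{\prime \prime }+(N-1)\phi ^{\prime }/r+q\phi =2N\psi _{0}$, so
\[
r^{N-1}(\phi ^{\prime }h_{0}-\phi h_{0}^{\prime })=2N\int_{0}^{r}t^{N-1}\psi _{0}(t)h_{0}(t)\,dt.
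\]
If $\psi _{0}$ had a first zero $r_{0}\leq R$, then at $r_{0}$ the right-hand side would be positive and the left-hand side would not. Thus $\psi _{0}>0$ on $[0,R]$, and hence on some $[0,R^{\prime })$ with $R^{\prime }>R$. On that interval $(r^{N+3}\psi _{0}^{\prime })^{\prime }=-r^{N+3}q\psi _{0}\leq 0$, so $\psi _{0}^{\prime }\leq 0$.
\end{proof}

\section{A Darboux transformation along rays\label{darboux}}

Throughout this section $B$ is an open ball centred at $0$, and $\psi $ is a smooth radial function on $B$ which is \textit{positive and nonincreasing}. We write
\[
X=x\cdot \nabla =r\,\partial /\partial r,\qquad a=-r\psi ^{\prime }/\psi \geq 0,
\]
and define the operators
\[
A=X+N-a,\qquad M=\Delta +q-2a^{\prime }/r
\]
and the smooth radial function
\begin{equation}
e=-\frac{1}{r}\frac{d}{dr}\left\{ \frac{r^{2}}{\psi }\left( \psi ^{\prime \prime }+\frac{N+3}{r}\psi ^{\prime }+q\psi \right) \right\} .  \label{e}
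\end{equation}
Two choices will be used. If $\psi $ is a positive multiple of $\psi _{0}$, then $e=0$. If $\psi =1$, then $e=-(r^{2}q)^{\prime }/r$.

\begin{lemma}
\label{inter}As differential operators on $B$,
\begin{align}
M(X+a-2)& =(X+a)L+e,  \label{int1} \\
(A+2)M& =LA-e.  \label{int2}
\end{align}
\end{lemma}

\begin{proof}
Let $v=(X+a-2)w$. Since $\Delta X=(X+2)\Delta $ and $\nabla a\cdot \nabla w=(a^{\prime }/r)Xw$, we have
\[
\Delta v=(X+a)\Delta w+\frac{2a^{\prime }}{r}\{v-(a-2)w\}+w\Delta a.
\]
Also $(X+a)(qw)=qv+(2q+rq^{\prime })w$. Hence
\begin{align*}
Mv-(X+a)Lw& =\left\{ \Delta a-\frac{2(a-2)a^{\prime }}{r}-2q-rq^{\prime }\right\} w \\
& =\frac{w}{r}\frac{d}{dr}\left\{ ra^{\prime }+(N+2)a-a^{2}-r^{2}q\right\} .
\end{align*}
The definition of $a$ gives $ra^{\prime }=a+a^{2}-r^{2}\psi ^{\prime \prime }/\psi $, and so
\[
ra^{\prime }+(N+2)a-a^{2}=-\frac{r^{2}}{\psi }\left( \psi ^{\prime \prime }+\frac{N+3}{r}\psi ^{\prime }\right) .
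\]
This proves (\ref{int1}). The operators $L$ and $M$ are formally self-adjoint, while the formal adjoints of $X+a$ and $X+a-2$ are $-A$ and $-(A+2)$, respectively. Thus (\ref{int2}) is the adjoint of (\ref{int1}).
\end{proof}

\begin{lemma}
\label{invert}Let $U\subset B$ be a star-shaped body and $j\in \{0,2\}$. Then $A+j$ maps $C^{\infty }(U)$ bijectively onto itself, with inverse
\[
T_{j}h(x)=\int_{0}^{1}h(tx)\,\frac{\psi (tr)}{\psi (r)}\,t^{N+j-1}\,dt.
\]
\end{lemma}

\begin{proof}
The function $T_{j}h$ is smooth when $h$ is smooth. The result follows on integrating along rays the identity
\[
r^{N+j-1}\psi \,(A+j)g=\frac{\partial }{\partial r}\left( r^{N+j}\psi g\right) .
\]
\end{proof}

In particular, $T_{0}$ and $T_{2}$ preserve inequalities on any subset of $U$ that is star-shaped about $0$. We now come to the main inequality.

\begin{proposition}
\label{key}Let $D_{1},D_{2}$ be star-shaped bodies, let $w$ satisfy (\ref{equiv}), and let $\Omega =D_{1}\cup D_{2}$. Suppose that $\overline{\Omega }\subset U\subset B$, where $U$ is a star-shaped body, and that $h\in C^{\infty }(U)$ is nonnegative on $\overline{\Omega }$. If $g=T_{0}h$ and $v=(X+a-2)w$, then
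\begin{equation}
\int_{D_{1}\triangle D_{2}}h\,dm\leq \int_{\Omega }\left( |v|\,Mg+|e||w|\,g\right) dm.  \label{keyineq}
\end{equation}
\end{proposition}

\begin{proof}
If $x\notin \Omega $, then $w(tx)=0$ for all $t\geq 1$, so $Xw(x)=0$. Thus $v$ vanishes on $B\setminus \Omega $. We extend it by $0$ to a continuous function on $\R^{N}$.

Let $\rho _{1},\rho _{2}$ be the radial functions of $D_{1},D_{2}$, let $\rho ^{+}=\max \{\rho _{1},\rho _{2}\}$ and $\rho ^{-}=\min \{\rho _{1},\rho _{2}\}$, and put
\[
E=D_{1}\triangle D_{2}=\{r\theta :\rho ^{-}(\theta )\leq r<\rho ^{+}(\theta )\},\qquad s(r\theta )=\sgn (\rho _{1}(\theta )-\rho _{2}(\theta )).
\]
Then $\chi _{D_{1}}-\chi _{D_{2}}=s\chi _{E}$. We define positive measures $\mu ^{+}$ and $\mu ^{-}$ by
\[
\int f\,d\mu ^{\pm }=\int_{\{\rho _{1}\neq \rho _{2}\}}f(\rho ^{\pm }(\theta )\theta )\,\rho ^{\pm }(\theta )^{N}\,d\sigma (\theta ).
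\]
Since $r^{N-1}(X+N)f=\partial (r^{N}f)/\partial r$, integration in polar coordinates gives
\begin{equation}
\int_{E}(X+N)f\,dm=\int f\,d\mu ^{+}-\int f\,d\mu ^{-}\qquad (f\in C^{1}(U)).  \label{polar}
\end{equation}
The function $s$ is constant on rays, so (\ref{polar}) remains true when a factor $s$ is inserted in each integral. This says that $X(s\chi _{E})=s(\mu ^{-}-\mu ^{+})$ in the sense of distributions. By (\ref{equiv}) and (\ref{int1}), $Mv$ is therefore the finite signed measure
\[
\nu =s\left( \mu ^{-}-\mu ^{+}+a\chi _{E}\,m\right) +ew\,m.
\]

The measure $\mu ^{+}$ is carried by $\partial \Omega $. The measure $\mu ^{-}$ is carried by $\Omega $, because it involves only directions in which $\rho ^{-}<\rho ^{+}$. The two absolutely continuous terms are also carried by $\Omega $. Since $|s|=1$ almost everywhere with respect to $\mu ^{+}$, and $a\geq 0$, we see that
\[
\chi _{\R^{N}\setminus \Omega }|\nu |=\mu ^{+}\qquad \text{and}\qquad \chi _{\Omega }|\nu |\leq \mu ^{-}+a\chi _{E}\,m+|e||w|\,m.
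\]

Now $\Delta v$ differs from $\nu $ by a measure of the form $Pv\,m$, where $P$ is smooth. This measure vanishes on $\{v=0\}$, and $(\sgn v)Pv=P|v|$. Hence Lemma \ref{Kato} yields
\[
M|v|\geq (\sgn v)\,\nu +\chi _{\{v=0\}}|\nu |.
\]
The right-hand side equals $|\nu |$ outside $\Omega $, where $v=0$, and is at least $-|\nu |$ on $\Omega $. Thus
\[
M|v|\geq \mu ^{+}-\mu ^{-}-a\chi _{E}\,m-|e||w|\,m.
\]
Both sides are measures supported in $\overline{\Omega }$, where $g\geq 0$. We integrate $g$ against them and use (\ref{polar}) to obtain
\[
\int_{\Omega }|v|\,Mg\,dm\geq \int_{E}(X+N-a)g\,dm-\int_{\Omega }|e||w|\,g\,dm.
\]
Since $Ag=h$, this is (\ref{keyineq}).
\end{proof}

We write $e^{-}=\max \{-e,0\}$.

\begin{corollary}
\label{crit}In the setting of Proposition \ref{key}, suppose that
\begin{equation}
h>0\quad \text{and}\quad Lh+2e^{-}T_{0}h\leq 0\qquad \text{on }\Omega .  \label{super}
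\end{equation}
Then $D_{1}=D_{2}$.
\end{corollary}

\begin{proof}
Let $G=-Mg$. By (\ref{int2}) and (\ref{super}),
\[
(A+2)G=eg-Lh\geq -e^{-}g-Lh\geq 0\quad \text{on }\Omega ,
\]
so $G\geq 0$ on $\Omega $, by Lemma \ref{invert}. The function $|w|$ is Lipschitz, vanishes outside $\Omega $, and satisfies $(X+a-2)|w|=(\sgn w)v\geq -|v|$ almost everywhere. Integration by parts now gives
\[
\int_{\Omega }|v|\,G\,dm\geq -\int_{\Omega }G\,(X+a-2)|w|\,dm=\int_{\Omega }|w|\,(eg-Lh)\,dm.
\]
Substituting this into (\ref{keyineq}), and noting that $|e|-e=2e^{-}$, we find that
\[
\int_{D_{1}\triangle D_{2}}h\,dm\leq \int_{\Omega }|w|\,(Lh+2e^{-}g)\,dm\leq 0.
\]
Thus $m(D_{1}\triangle D_{2})=0$. The radial functions are continuous, so they are equal.
\end{proof}

\section{Uniqueness at a fixed frequency\label{fixed}}

In this section $q=k^{2}$. For the three theorems we put $\Omega =D_{1}\cup D_{2}$, and Lemma \ref{Rellich} supplies a function $w$ satisfying (\ref{equiv}). Since $\Omega $ is a star-shaped body, $\overline{\Omega }\subset t\Omega $ for every $t>1$.

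\medskip
\begin{proof}[Proof of Theorem \ref{spec}]
We take
\[
B=B_{R_{k}^{\ast }}\qquad \text{and}\qquad \psi (r)=(kr)^{-\alpha -2}J_{\alpha +2}(kr).
\]
By Lemma \ref{Bessel}, $\psi $ is positive and nonincreasing on $B$. Since $2(\alpha +2)+1=N+3$, the same lemma and (\ref{e}) show that $e=0$.

Let $\varphi $ be a positive first Dirichlet eigenfunction of $\Omega $. It is smooth and bounded on $\Omega $ (see \cite[Chapter 8]{GT}), and we may assume that $\varphi \leq 1$. Let $t>1$ be so close to $1$ that $t\Omega \subset B$, and define $h_{t}(x)=\varphi (x/t)$ on $U=t\Omega $. Because $\lambda _{1}(\Omega )\geq k^{2}$,
\[
Lh_{t}=\left( k^{2}-t^{-2}\lambda _{1}(\Omega )\right) h_{t}\leq k^{2}(1-t^{-2}).
\]
If $g_{t}=T_{0}h_{t}$, then (\ref{int2}) gives $(A+2)Mg_{t}=Lh_{t}$. By Lemma \ref{invert},
\[
Mg_{t}=T_{2}(Lh_{t})\leq Ck^{2}(1-t^{-2})\quad \text{on }\Omega ,
\]
where $C=\psi (0)/\min_{\overline{\Omega }}\psi $ does not depend on $t$. Proposition \ref{key} now shows that
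\[
\int_{D_{1}\triangle D_{2}}h_{t}\,dm\leq Ck^{2}(1-t^{-2})\int_{\Omega }|v|\,dm.
\]
The function $v$ is bounded and independent of $t$. Letting $t\rightarrow 1+$ and using Fatou's lemma, we see that the integral of $\varphi $ over $D_{1}\triangle D_{2}$ is zero. Hence $m(D_{1}\triangle D_{2})=0$, and so $D_{1}=D_{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We have $R_{k}<R_{k}^{\ast }$, by Lemma \ref{Bessel}(iii), and $\lambda _{1}(\Omega )\geq \lambda _{1}(B_{R_{k}})=k^{2}$. Thus Theorem \ref{spec} applies.

(b) By (\ref{ck}) and Lemma \ref{Bessel}(i), $c_{k}^{\prime }(r)=(2\pi r)^{N/2}k^{-\alpha }J_{\alpha }(kr)$. This changes sign from positive to negative at $R_{k}$, so there are radii $r_{1}<R_{k}<r_{2}<R$ such that $c_{k}(r_{1})=c_{k}(r_{2})$. The balls $B_{r_{1}}$ and $B_{r_{2}}$ have the same far-field pattern.
\end{proof}

In these examples $\lambda _{1}(B_{r_{1}}\cup B_{r_{2}})=(kR_{k}/r_{2})^{2}$ can be made arbitrarily close to $k^{2}$. This justifies the comment following Theorem \ref{spec}.

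\medskip
\begin{proof}[Proof of Theorem \ref{thin}]
Let $S=\sup \tau _{\Omega }$, and choose $t>1$ such that $(1+4/N)k^{2}t^{2}S<1$. We take $U=t\Omega $, any ball $B$ centred at $0$ that contains $U$, and $\psi =1$, so that $e=-2k^{2}$. The function $h(x)=t^{2}\tau _{\Omega }(x/t)$ is smooth on $U$ and satisfies $\Delta h=-1$ and $0<h\leq t^{2}S$. Hence $T_{0}h\leq t^{2}S/N$, and
\[
Lh+2e^{-}T_{0}h\leq -1+k^{2}t^{2}S+\frac{4k^{2}t^{2}S}{N}<0.
\]
The result follows from Corollary \ref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
A change of origin multiplies both far-field patterns by the same factor. If $D_{1}\cap D_{2}\neq \emptyset $, we place the origin in this set. Then $D_{1}$ and $D_{2}$ are star-shaped bodies in $B_{R_{k}}$, and Theorem \ref{main} applies. It remains to rule out the case where $D_{1}\cap D_{2}=\emptyset $. For this we use the formulae
\[
\int_{\mathbb{S}}e^{-ik\theta \cdot x}\,d\sigma (\theta )=C_{1}r^{-\alpha }J_{\alpha }(kr),\qquad \int_{\mathbb{S}}\theta _{N}e^{-ik\theta \cdot x}\,d\sigma (\theta )=C_{2}\,x_{N}\,r^{-\alpha -1}J_{\alpha +1}(kr),
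\]
where $C_{1},C_{2}$ are nonzero constants.

Suppose first that $\overline{D}_{1}\cap \overline{D}_{2}=\emptyset $. The complement of $\overline{D}_{1}\cup \overline{D}_{2}$ is connected, so $u_{D_{1}}=u_{D_{2}}$ there, by Rellich's lemma and analyticity. The function which equals $u_{D_{1}}$ outside $\overline{D}_{1}$, and $u_{D_{2}}$ outside $\overline{D}_{2}$, is then an outgoing solution of the Helmholtz equation on all of $\R^{N}$. It must vanish, so $F_{D_{1}}=0$. With the origin in $D_{1}$, the first formula shows that $r^{-\alpha }J_{\alpha }(kr)$ has integral zero over $D_{1}$. This is impossible, since that function is positive on $B_{R_{k}}\supset D_{1}$.

If the closures meet, we place the origin at a common point and choose coordinates so that $D_{1}\subset \{x_{N}>0\}$ and $D_{2}\subset \{x_{N}<0\}$. By the second formula, $x_{N}r^{-\alpha -1}J_{\alpha +1}(kr)$ has the same integral over $D_{1}$ and $D_{2}$. However, both sets lie in $\overline{B}_{R_{k}}$, where this function has the sign of $x_{N}$, by Lemma \ref{Bessel}. Again we have a contradiction.
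\end{proof}

\begin{remark}
We do not know whether the condition $\lambda _{1}(D_{1}\cup D_{2})\geq k^{2}$ alone suffices in Theorem \ref{spec}. The radius $R_{k}^{\ast }$ enters the proof only as the first zero of $\psi $. Nor do we know the best bound for the diameter in Corollary \ref{convex}. By Theorem \ref{main}(b) it is at most $2R_{k}$.
\end{remark}

\section{Radially stratified media\label{media}}

We now return to a general smooth radial coefficient $q$.

\medskip
\begin{proof}[Proof of Theorem \ref{strat}]
(b)$\Longrightarrow $(a) Let $D_{1},D_{2}\subset B_{R}$ be $L$-equivalent, and let $R^{\prime }$ be as in Lemma \ref{Sturm}. We take $U=B=B_{R^{\prime }}$, $\psi =\psi _{0}$ and $h=h_{0}$. Then $e=0$ and $Lh=0$. Also, $h$ is positive on $D_{1}\cup D_{2}$ and nonnegative on its closure. Corollary \ref{crit} shows that $D_{1}=D_{2}$.

(a)$\Longrightarrow $(b) Suppose that $h_{0}$ has a first zero $r_{0}<R$. This zero is simple, so the function $I(r)=\int_{0}^{r}t^{N-1}h_{0}(t)\,dt$ has a strict local maximum at $r_{0}$. We choose $r_{1},r_{2}$ such that $0<r_{1}<r_{0}<r_{2}<R$ and $I(r_{1})=I(r_{2})$. Let $w$ be the $C^{1}$ solution on $(0,\infty )$ of
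\[
w^{\prime \prime }+\frac{N-1}{r}w^{\prime }+qw=\chi _{(r_{1},r_{2})}
\]
that vanishes on $[r_{2},\infty )$. The function $r^{N-1}(w^{\prime }h_{0}-wh_{0}^{\prime })$ has derivative $r^{N-1}h_{0}\chi _{(r_{1},r_{2})}$ and vanishes at $r_{2}$. On $(0,r_{1}]$ it therefore equals $I(r_{1})-I(r_{2})=0$. Hence $w$ is a constant multiple of $h_{0}$ there, and so extends smoothly to the origin. It follows that the distinct balls $B_{r_{2}}$ and $B_{r_{1}}$ are $L$-equivalent.
\end{proof}

\begin{remark}
If $r^{2}q(r)$ is nonincreasing, then no restriction on size is needed. Indeed, in this case $q\leq 0$ and the choice $\psi =1$ gives $e\geq 0$, so Corollary \ref{crit} applies with $h=1$. This covers the Yukawa operator $\Delta -\kappa ^{2}$ for every $\kappa \geq 0$, and so contains Novikov's theorem. Since no Darboux transformation is involved here, this case stays close to the classical argument; for earlier work on other elliptic operators see \cite{Isa}.
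\end{remark}

\end{document}
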